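# An elementary construction of wandering domains for entire functions of finite order in the Eremenko–Lyubich class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martí-Pete and Shishikura proved that there are entire functions of finite order in the class $\mathcal B$ with an oscillating wandering domain, and that every order $p/2$, $p\in\mathbb N$, occurs. We give a short proof that uses no quasiconformal maps. The function is given by an explicit interpolation series, whose coefficients come from one application of a fixed point theorem. The same method gives examples of every real order $\rho\ge 1/2$.

## 1. Introduction

The *Eremenko–Lyubich class* $\mathcal B$ consists of the transcendental entire functions whose critical values and finite asymptotic values form a bounded set. A Fatou component $U$ of $f$ is a *wandering domain* if the sets $f^k(U)$, $k\ge0$, lie in pairwise distinct Fatou components. It is *oscillating* if the orbit of each of its points is unbounded but does not tend to $\infty$.

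**Known results.** Eremenko and Lyubich constructed the first oscillating wandering domain [EL87], and showed that functions in $\mathcal B$ have no escaping wandering domains [EL92]. Bishop [Bi] constructed the first function in $\mathcal B$ with a wandering domain, by quasiconformal folding. His function has infinite order. For variants see [FGJ, La, FJL].

The main theorem of Martí-Pete and Shishikura [MS, Theorem 1.1] states that some $f\in\mathcal B$ of finite order has an oscillating wandering domain. They obtain every order $p/2$ with $p\in\mathbb N$ [MS, Theorem 1.2]. By a theorem of Heins [He], $1/2$ is the least possible order in $\mathcal B$. To our knowledge, theirs is the only previous proof; see the recent surveys [FP, Ri]. It requires a quasiregular interpolation between $\cosh$ and power maps of unbounded degree, the measurable Riemann mapping theorem, and new distortion and continuity estimates for the straightening map.

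**What is new.** We give an elementary proof of Theorems 1.1 and 1.2 of [MS], in the following explicit form.

**Theorem A.** *Let $p\in\mathbb N$ and $N=10^6$. There is a bounded sequence $(a_n)_{n\ge N}$ of complex numbers such that*
$$
f(z)=(2\cosh\zeta-2)\Bigg(e^{-3}+\sum_{|n|\ge N}\frac{a_{|n|}}{(\zeta-2\pi i n)^2}\Bigg),\qquad \zeta=z^{p/2},
$$
*is an entire function in $\mathcal B$, of order $p/2$, with an oscillating wandering domain.*

The complete proof is in Sections 2–4. Apart from basic function theory (Cauchy, Montel, Hurwitz) and the complete invariance of the Fatou set, it uses only the following special case of the Schauder–Tychonoff theorem [Ty].

> Every continuous self-map of a countable product of closed rectangles, with the product topology, has a fixed point.

The simplification comes from one observation. In [Bi] and [MS], the expansion along each excursion of the orbit is cancelled at once by a critical point of very high degree, and surgery is used to create these critical points. High degree is unnecessary. Every critical point squares the radius of a small disc, and repeated squaring beats any expansion of size $\exp(n^{O(1)})$ along the $n$-th excursion. So we can keep the critical points of $\cosh$ and only move their critical values, which is a linear interpolation problem.

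In Section 5, which is not needed for Theorem A, we remove the restriction to half-integer orders. This result appears to be new.

**Theorem B.** *For every real $\rho\ge1/2$ there is a function in $\mathcal B$ of order $\rho$ with an oscillating wandering domain.*

We do not address the separate problem of counting the grand orbits of wandering domains [MS, Theorem 1.3].

**Ideas from elsewhere.** The itinerary of the wandering orbit follows [EL87, Bi, MS]. Choosing all critical values simultaneously by a fixed point theorem is an idea of [MS] and, independently, of Bishop and Lazebnik [BL]. Interpolation by translates of the Fejér kernel is classical; see [Va]. Repeated quadratic returns are used to produce wandering domains of two-dimensional maps by Colli and Vargas [CV] and by Berger and Biebler [BB].

Throughout, $\log\zeta$ and $\zeta^\alpha$ denote principal branches.

## 2. A criterion for a wandering domain

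**Lemma 1.** *Let $f$ be an entire function of finite order. Suppose that $(c_n)_{n\ge N}$ are critical points of $f$ such that*

1. *$c_n\to\infty$, and the sequence $(f(c_n))$ is bounded;*
2. *$f^{n+1}(c_n)=c_{n+1}$ for all $n\ge N$;*
3. *$|f^j(c_n)|\le Cn^s$ for all $n\ge N$ and $0\le j\le n$, where $C,s>0$ are constants.*

*Then $c_N$ lies in an oscillating wandering domain.*

*Proof.* By condition 3, the finiteness of the order and Cauchy's estimates, there is $b>0$ such that for all large $n$,
$$
|f'|,\ |f''|\le L_n:=\exp(n^b)\quad\text{on the unit discs centred at } f^j(c_n),\ 0\le j\le n .
$$
Put $r_n=\exp(-n^{b+2})$. For all large $n$,
$$
L_n^{\,n+1}r_n^2=\exp\big((n+1)n^b-2n^{b+2}\big)\le r_{n+1}<1 .
$$
Fix $m\ge N$ such that both statements hold for $n\ge m$. If $n\ge m$ and $|z-c_n|\le r_n$, then
$$
|f^j(z)-f^j(c_n)|\le L_n^{\,j}\,r_n^2\le r_{n+1}\qquad(1\le j\le n+1).
$$
For $j=1$ this is Taylor's formula, since $f'(c_n)=0$. Each further step takes place in one of the unit discs above, and so multiplies the distance by at most $L_n$.

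In particular $|f^{n+1}(z)-c_{n+1}|\le r_{n+1}$, so the argument can be repeated with $n+1$ in place of $n$. Hence
$$
|f^k(z)-f^k(c_m)|\le1\qquad\text{for all } k\ge0 \text{ and } |z-c_m|<r_m .
$$
By Montel's theorem, every sequence of iterates has a subsequence along which $f^k-f^k(c_m)$ converges locally uniformly in this disc and $f^k(c_m)$ converges in $\mathbb C\cup\{\infty\}$. So $c_m$ lies in the Fatou set. Therefore its iterated preimage $c:=c_N$ lies in a Fatou component $U$.

By normality and Hurwitz's theorem,

$(*)$ a sequence of iterates that tends to $\infty$ at one point of a Fatou component does so at every point of that component.

By condition 2, there are $k_n\to\infty$ with $f^{k_n}(c)=c_n$. Suppose that $f^l(c)$ and $f^{l+q}(c)$ lie in the same Fatou component, where $l\ge0$ and $q\ge1$. The iterates $f^{k_n-l}$ send the first point to $c_n\to\infty$. They send the second to $f^{q-1}(f(c_n))$, which is bounded in $n$. This contradicts $(*)$, so $U$ is wandering.

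Finally, condition 1 and $(*)$ show that at every point of $U$ the sequence $(f^{k_n})$ tends to $\infty$, while $(f^{k_n+1})$ is bounded. So $U$ is oscillating. ∎

## 3. Functions in $\mathcal B$ with prescribed critical values

**Lemma 2.** *Let $F(\zeta)=e^{\zeta-A}h(\zeta)$, where $A\in\mathbb R$, the function $h$ is holomorphic for $\operatorname{Re}\zeta>0$, and $h\to1$ uniformly as $\operatorname{Re}\zeta\to+\infty$. Then there is $X>0$ such that, in the half-plane $\operatorname{Re}\zeta>X$, the function $F$ has no critical point and has no finite limit along any curve tending to $\infty$.*

*Proof.* By Cauchy's estimate, $h'\to0$ uniformly as $\operatorname{Re}\zeta\to+\infty$. Choose $X>0$ so that $|h-1|<1/2$ and $|h'|<1/2$ for $\operatorname{Re}\zeta>X$. There $F'=e^{\zeta-A}(h+h')\ne0$.

In the same half-plane $|F|\ge e^{X-A}/2$, so a finite limit of $F$ along a curve would be non-zero. The continuous logarithm $\zeta-A+\log h(\zeta)$ of $F$ would then have a finite limit too. As $\log h$ is bounded, the curve cannot tend to $\infty$. ∎

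Fix $p\in\mathbb N$, and put $\alpha=2/p\in(0,2]$ and $N=10^6$. The even entire function
$$
K(\zeta)=\frac{2\cosh\zeta-2}{\zeta^2}=1+\frac{\zeta^2}{12}+\cdots
$$
has a double zero at $2\pi i n$ for each integer $n\neq0$. It satisfies $|K(x+iy)|\le Ce^{|x|}/(1+y^2)$ for an absolute constant $C$. So for every bounded sequence $a=(a_n)_{n\ge N}$, the series
$$
F_a(\zeta)=e^{-3}(2\cosh\zeta-2)+\sum_{|n|\ge N}a_{|n|}K(\zeta-2\pi i n)
$$
converges locally uniformly to an even entire function, and
$$
|F_a(\zeta)|\le C_a\,e^{|\operatorname{Re}\zeta|},\qquad F_a(2\pi i n)=a_n,\qquad F_a'(2\pi i n)=0\qquad(n\ge N).\tag{1}
$$
Since $2\cosh\zeta-2=e^\zeta(1-e^{-\zeta})^2$ has period $2\pi i$, for $\operatorname{Re}\zeta>0$ we can write
$$
F_a(\zeta)=e^{\zeta-3}h_a(\zeta),\qquad
h_a(\zeta)=(1-e^{-\zeta})^2\Bigg(1+e^3\sum_{|n|\ge N}\frac{a_{|n|}}{(\zeta-2\pi i n)^2}\Bigg).\tag{2}
$$
As $F_a$ is a power series in $\zeta^2$, the function $f_a(z)=F_a(z^{p/2})$ is well defined and entire, and
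$$
f_a(\zeta^\alpha)=F_a(\zeta).\tag{3}
$$
The functions $f_a$ have the form stated in Theorem A. Put $c_n=(2\pi i n)^\alpha$.

**Lemma 3.** *For every bounded sequence $a$, the function $f_a$ belongs to $\mathcal B$, has order $p/2$, and satisfies $f_a(c_n)=a_n$ and $f_a'(c_n)=0$ for all $n\ge N$.*

*Proof.* The last assertion follows from (1) and (3). With $x=\operatorname{Re}\zeta$,
$$
\sum_{n\in\mathbb Z}\frac1{|\zeta-2\pi i n|^{2}}\le 2\sum_{k\ge0}\frac1{x^2+k^2}\longrightarrow0\qquad(x\to+\infty).
$$
So $h_a\to1$ uniformly as $\operatorname{Re}\zeta\to+\infty$. In particular $f_a(t)\sim e^{-3}\exp(t^{p/2})$ as $t\to+\infty$, while $|f_a(z)|\le C_a\exp(|z|^{p/2})$ by (1). Thus $f_a$ is transcendental, of order $p/2$.

Take $X$ from Lemma 2, applied to $F_a$, and let $M=C_ae^X$. If $|f_a(z)|>M$, then by (1) exactly one square root $\zeta(z)$ of $z^p$ has real part greater than $X$. On the open set $\{|f_a|>M\}$, the function $\zeta(z)$ is holomorphic, has non-zero derivative and tends to $\infty$ with $z$, and $f_a(z)=F_a(\zeta(z))$. By Lemma 2, $f_a$ has no critical value or finite asymptotic value of modulus greater than $M$. ∎

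## 4. Proof of Theorem A

It remains to choose $a$ so that Lemma 1 applies. We look for orbits of the form
$$
c_n\ \mapsto\ \zeta_{n,1}^{\alpha}\ \mapsto\ \zeta_{n,2}^{\alpha}\ \mapsto\ \cdots\ \mapsto\ \zeta_{n,n}^{\alpha}\ \mapsto\ c_{n+1},\tag{4}
$$
and treat all the points $\zeta_{n,j}$ as unknowns. Let
$$
Q_j=\{\zeta:\ 2\le\operatorname{Re}\zeta\le20j,\ |\operatorname{Im}\zeta|\le5\},\qquad
\mathcal Q=\prod_{n\ge N}\ \prod_{j=1}^{n}Q_j .
$$
Given $Z=(\zeta_{n,j})\in\mathcal Q$, set $\zeta_{n,n+1}=2\pi i(n+1)$, and define the sequence $a=a(Z)$ by
$$
a_n=\zeta_{n,1}^\alpha .
$$
Then $|a_n|\le25^2=625$.

If $\zeta$ lies in some $Q_j$, then $|\zeta-2\pi i n|\ge2\pi|n|-5\ge|n|$ for $n\ne0$. Hence
$$
|e^{-\zeta}|\le e^{-2}<\frac17,\qquad
e^3\sum_{|n|\ge N}\frac{|a_{|n|}|}{|\zeta-2\pi i n|^2}\le\frac{1250\,e^3}{N-1}<\frac17 .
$$
By (2), it follows that
$$
|h_a(\zeta)-1|\le(8/7)^3-1<1/2,\qquad\text{and so}\qquad|\log h_a(\zeta)|<1.\tag{5}
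$$

Define a map $T$ on $\mathcal Q$ by
$$
T(Z)_{n,j}=3+\alpha\log\zeta_{n,j+1}-\log h_{a(Z)}(\zeta_{n,j})\qquad(n\ge N,\ 1\le j\le n).\tag{6}
$$

*The map $T$ sends $\mathcal Q$ into itself.* For $1\le j\le n$ we have $\operatorname{Re}\zeta_{n,j+1}\ge0$ and $1\le|\zeta_{n,j+1}|\le20(j+1)+5\le45j$. Using (5) and $\alpha\le2$, we get
$$
2\le\operatorname{Re}T(Z)_{n,j}\le4+2\log(45j)\le20j,\qquad|\operatorname{Im}T(Z)_{n,j}|\le\pi+1<5 .
$$

*The map $T$ is continuous.* The $m$-th term of the series in $h_{a(Z)}(\zeta_{n,j})$ is $\zeta_{|m|,1}^\alpha/(\zeta_{n,j}-2\pi i m)^2$. It is continuous on $\mathcal Q$ and bounded by $625/m^2$. So the series converges uniformly on $\mathcal Q$, and every coordinate of $T$ is continuous.

Therefore $T$ has a fixed point $Z$. Let $a=a(Z)$ and $f=f_a$. Exponentiating the equation $T(Z)=Z$ and using (2) and (3), we obtain
$$
f(\zeta_{n,j}^\alpha)=e^{\zeta_{n,j}-3}h_a(\zeta_{n,j})=\zeta_{n,j+1}^\alpha\qquad(1\le j\le n).
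$$
Also $f(c_n)=a_n=\zeta_{n,1}^\alpha$ and $\zeta_{n,n+1}^\alpha=c_{n+1}$. So (4) holds for every $n\ge N$.

By Lemma 3, $f$ belongs to $\mathcal B$, has order $p/2$, and has the critical points $c_n\to\infty$. By (4),
$$
|f(c_n)|\le625,\qquad f^{n+1}(c_n)=c_{n+1},\qquad |f^j(c_n)|\le(25n)^2\quad(0\le j\le n).
$$
By Lemma 1, $f$ has an oscillating wandering domain. ∎

## 5. Arbitrary order: proof of Theorem B

Theorem A covers $\rho=1/2$, so let $\rho>1/2$ and $\alpha=1/\rho\in(0,2)$. We replace $2\cosh\zeta-2$ by a function built from the Mittag-Leffler function $E_\alpha(z)=\sum_{k\ge0}z^k/\Gamma(1+\alpha k)$. We use its classical asymptotics [Po, Theorems 1.3 and 1.4]. Fix $\theta$ with $\pi\alpha/2<\theta<\min(\pi,\pi\alpha)$. Then, as $z\to\infty$,
$$
\alpha E_\alpha(z)=\begin{cases}\exp(z^{\rho})+O(1/|z|),&|\arg z|\le\theta,\\ O(1/|z|),&\theta\le|\arg z|\le\pi.\end{cases}
$$
Put $G(z)=\alpha E_\alpha(2^{-\alpha}z)-1$. Then
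$$
G(\zeta^\alpha)=e^{\zeta/2}-1+o(1)\qquad(\zeta\to\infty,\ |\arg\zeta|\le\theta/\alpha),\tag{7}
$$
where $\theta/\alpha>\pi/2$. Moreover, $G$ has order $\rho$, and for each $X>0$ it is bounded outside $W_X=\{\zeta^\alpha:\operatorname{Re}\zeta>X\}$.

**Step 1: interpolation kernels.** In this step $n\ge n_0$, where $n_0$ is sufficiently large, and the constant $C$ depends only on $\rho$.

By (7) and Hurwitz's theorem, $G$ has zeros $c_n=\omega_n^\alpha$ with $\omega_n=4\pi i n^3+o(1)$. Put $u_n(z)=\rho\,\omega_n(z/c_n-1)$, and define entire functions $g_n$ by $G=g_n\circ u_n$. Then $g_n(0)=0$. For bounded $u$ we have $u_n^{-1}(u)=(\omega_n+u+o(1))^\alpha$, so by (7),
$$
g_n(u)\to e^{u/2}-1\quad\text{locally uniformly as } n\to\infty.\tag{8}
$$
Let $\ell_n$ be the first-order Taylor polynomial of $(u/g_n(u))^2$ at $0$. Its coefficients are bounded, by (8). Put $R_n=\ell_n(u_n)/u_n^2$. The function
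$$
G^2R_n=\big(g_n(u_n)/u_n\big)^2\,\ell_n(u_n)
$$
is entire. It has value $1$ and derivative $0$ at $c_n$, and it vanishes to second order at every other $c_m$. Also
$$
|G^2R_n|\le C\ \text{ where } |u_n|\le1,\qquad |R_n|\le C/|u_n|\ \text{ where } |u_n|\ge1.\tag{9}
$$
Since $|c_{n+1}/c_n|=1+(3\alpha+o(1))/n$, the discs $\Delta_n=\{z:|z-c_n|<\alpha|c_n|/n\}$ are pairwise disjoint and tend to $\infty$. Outside $\Delta_n$ we have $|u_n|\ge|\omega_n|/n\ge n^2$, and so
$$
|R_n|\le C/n^2\quad\text{outside }\Delta_n.\tag{10}
$$

**Step 2: the functions.** For $A>0$, $N\ge n_0$ and a bounded sequence $a=(a_n)_{n\ge N}$, now let
$$
f_a=G^2\Big(e^{-A}+\sum_{n\ge N}a_nR_n\Big).
$$
Each point lies in at most one $\Delta_n$. So (9) and (10) show that $f_a$ is entire and that $|f_a|$ is at most a constant multiple of $1+|G|^2$. By Step 1, $f_a(c_n)=a_n$ and $f_a'(c_n)=0$. For $\operatorname{Re}\zeta>0$, write
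$$
f_a(\zeta^\alpha)=e^{\zeta-A}h_a(\zeta),\qquad
h_a(\zeta)=\big(e^{-\zeta/2}G(\zeta^\alpha)\big)^2\Big(1+e^A\sum_{n\ge N}a_nR_n(\zeta^\alpha)\Big).
$$
As $\operatorname{Re}\zeta\to+\infty$, we have $G(\zeta^\alpha)\to\infty$ uniformly. The family $(g_n)$ is locally bounded by (8), so $t:=\inf_n|u_n(\zeta^\alpha)|\to\infty$ uniformly as well. By (9) and (10),
$$
\sum_{n\ge N}|R_n(\zeta^\alpha)|\le\frac Ct+\sum_{n\ge N}\frac{C}{\max(t,n^2)}\longrightarrow0 .
$$
Thus $h_a\to1$ uniformly as $\operatorname{Re}\zeta\to+\infty$. Together with the upper bound on $|f_a|$, this shows that $f_a$ has order $\rho$.

By Lemma 2, for some $X>0$ the function $f_a$ has no critical point in $W_X$, and no finite limit along a curve tending to $\infty$ in $W_X$. Since $f_a$ is bounded outside $W_X$, it belongs to $\mathcal B$.

**Step 3: the coefficients.** By (7), we can fix $A\ge25$ such that $|e^{-\zeta/2}G(\zeta^\alpha)-1|\le1/7$ for $\operatorname{Re}\zeta\ge A-1$. We repeat Section 4 with
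$$
Q_j=\{\zeta:\ A-1\le\operatorname{Re}\zeta\le2Aj,\ |\operatorname{Im}\zeta|\le5\},\qquad\zeta_{n,n+1}=\omega_{n+1},
$$
and with $A$ in place of $3$ in (6). Now $|a_n|=|\zeta_{n,1}|^\alpha\le9A^2$. Choose $N\ge n_0$ so large that $9A^2e^AC\sum_{n\ge N}n^{-2}\le1/7$ and, for all $n\ge N$,

- $|\omega_n-4\pi i n^3|\le1$ and $\alpha|\arg\omega_n|\le\pi$;
- $\Delta_n$ misses the sector $|\arg z|\le\alpha\pi/4$.

This is possible because $\arg\omega_n\to\pi/2$ and $\alpha<2$.

If $\zeta\in Q_j$, then $\zeta^\alpha$ lies in that sector. Hence (10) gives (5), and it gives the continuity of $T$ as before. Since $1\le|\zeta_{n,j+1}|\le5Aj^3$ for $1\le j\le n$, we get
$$
A-1\le\operatorname{Re}T(Z)_{n,j}\le A+1+2\log(5Aj^3)\le2Aj,\qquad|\operatorname{Im}T(Z)_{n,j}|\le\pi+1<5 .
$$
So $T$ maps $\mathcal Q$ into itself and has a fixed point. As in Section 4, the corresponding $f_a$ has the orbits (4). The points of the $n$-th orbit have modulus $O(n^6)$, the values $f_a(c_n)$ are bounded, and $c_n\to\infty$. Lemma 1 completes the proof. ∎
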